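\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\f}{\Gamma}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Syzygies of Cox rings of doubly elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ottem's theorem that the Cox ring of a doubly elliptic
K3 surface has the Betti numbers of an elliptic normal curve. The proof divides
out by the two elliptic pencils, and needs only Riemann--Roch, Serre duality and
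the Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Cox ring of a K3 surface collects the sections of all its line
bundles in one multigraded algebra. Artebani, Hausen and Laface \cite{AHL} proved
that this algebra is finitely generated exactly when the effective cone is
rational polyhedral, and the degrees of its generators were then bounded in
\cite{Ott} and \cite{ACL}. This note is about its syzygies when the surface $X$
is \emph{doubly elliptic}, meaning that $\Pic(X)$ has a basis of two smooth
elliptic curves $\f_1,\f_2$. We put $d=\f_1\cdot\f_2$.

For $d\ge4$, the ring $\Cox(X)$ has $d+2$ generators and $d(d-3)/2$ relations
\cite{AHL}. Ottem \cite[Section 4]{Ott} determined the whole minimal resolution,
and found the Betti numbers of an elliptic normal curve of degree $d$. He first
obtains generators from Green's duality theorem and the work of Saint-Donat
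\cite{SD}, and embeds $X$ in a quadric of rank four. He then resolves every fibre
of an elliptic pencil, using a normality theorem of Johnsen and Knutsen \cite{JK}
and Schreyer's resolution of $d$ points in $\PP^{d-2}$. These resolutions are
lifted by a further theorem of Schreyer \cite{Sch}, and related to the Cox ring
through the toric correspondence between sheaves and modules.

Our purpose is to prove the theorem without any of these steps. The two pencils
provide four elements of $\Cox(X)$. We show that $\Cox(X)$ is free over the
polynomial ring that they generate, and that the quotient by them is
$k\oplus k^{d-2}\oplus k$, with multiplication given by a non-degenerate bilinear
form. The Betti numbers, together with their multidegrees, can then be read from
complexes of three vector spaces. The generators of $\Cox(X)$ come out of the
same computation.

The individual tools are classical. We use reduction to an Artinian ring and
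Castelnuovo's base-point free pencil trick, which is applied to generators of
Cox rings in \cite[Section 2]{ACL}, in particular to sums of two elliptic
classes. Gallego and Purnaprajna \cite{GP} study section rings through a finite
cover of a simpler variety, which for us is $\PP^1\times\PP^1$. The ranks
$1,d-2,1$ are familiar from covers of $\PP^1$ by elliptic curves
\cite[Section 2]{BP}. For any Gorenstein cover of degree $d$, Casnati and Ekedahl
\cite{CE} construct a resolution by vector bundles of the same ranks as in
Ottem's theorem. None of the theorems of these papers is assumed here. What we add
is the direct computation of the Artinian quotient of the Cox ring.

Section 2 contains the facts that we need about the two pencils. In Section 3 we
compute the quotient and deduce the resolution, which is Theorem \ref{main}.

\section{Cox rings and elliptic pencils}

\noindent Let $X$ be a smooth projective K3 surface over an algebraically closed
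field $k$. As in \cite[Section 4]{Ott}, we assume that
$\Pic(X)=\ZZ\f_1\oplus\ZZ\f_2$, where $\f_1,\f_2$ are smooth elliptic curves with
intersection matrix $\left(\begin{smallmatrix}0&d\\ d&0\end{smallmatrix}\right)$,
$d\ge2$.\footnote{In characteristic zero the lattice alone guarantees such
curves. It has no class of square $-2$, so the two basis classes are nef after a
common change of sign, and a primitive nef class of square zero contains a smooth
elliptic curve \cite[Chapter 2]{Huy}.}
Put $H=\f_1+\f_2$. We identify $a\f_1+b\f_2$ with $(a,b)\in\ZZ^2$ and write
$H^i(a,b)$ for its cohomology. Set
$$
M^i=\bigoplus_{(a,b)\in\ZZ^2}H^i(a,b),\qquad S=M^0=\Cox(X).
$$
Multiplication by sections makes each $M^i$ a bigraded $S$-module.
Riemann--Roch reads $\chi(a,b)=dab+2$. Serre duality gives
$h^i(D)=h^{2-i}(-D)$, and says that the multiplication
$H^0(D)\times H^2(-D)\to H^2(\OO_X)\simeq k$ is a perfect pairing.

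The following facts and their proofs are standard (compare \cite{SD}).

\begin{proposition}\label{facts}
Let $X$ be as above.
\begin{enumerate}[i)]
\item There are sections $x_1,x_2\in H^0(\f_1)$ without common zeros, whose
monomials of degree $a$ form a basis of $H^0(a,0)$ for each $a\ge0$. There are
likewise sections $y_1,y_2\in H^0(\f_2)$.
\item $H^0(a,b)=0$ if $a<0$ or $b<0$.
\item $H^1(D)=H^1(-D)=0$ if $D$ is $(1,0)$, $(0,1)$, or $(a,b)$ with $a,b\ge1$.
\item $h^0(a,b)=dab+2$ for $a,b\ge1$, and $h^1(0,2)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $x_1$ define $\f_1$. By adjunction $\OO_{\f_1}(\f_1)$ is trivial. As
$H^1(\OO_X)=0$, a nowhere vanishing section of it lifts to some
$x_2\in H^0(\f_1)$. Given $s\in H^0(a,0)$ with $a\ge1$, there is a constant $c$
such that $s-cx_2^a$ vanishes on $\f_1$, and so is divisible by $x_1$. Hence the
monomials span, by induction on $a$. They are independent since $x_1/x_2$ is not
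constant.

ii) The curves $\f_i$ are irreducible of square zero, so they meet every
effective divisor non-negatively.

iii) The general member of the pencil $|\f_i|$ is smooth and irreducible, since
$\f_i$ is. A sum of distinct such members gives a reduced curve $C\in|D|$, which
is connected because $\f_1\cdot\f_2>0$. Thus $H^0(\OO_X)\to H^0(\OO_C)$ is onto,
and $H^1(-D)$ injects into $H^1(\OO_X)=0$. By duality $H^1(D)=0$ as well.

iv) In both cases $H^2$ vanishes, by ii) and duality. Now apply Riemann--Roch,
with iii) in the first case and $h^0(0,2)=3$ in the second.
\end{proof}

Since $x_1,x_2$ have no common zeros, for each $D$ there is an exact sequence
$$
0\to\OO_X(D-2\f_1)\xrightarrow{(-x_2,\,x_1)}\OO_X(D-\f_1)^{2}
\xrightarrow{(x_1,\,x_2)}\OO_X(D)\to0.
$$
These sequences commute with multiplication by sections. Their connecting maps,
and those for $y_1,y_2$, therefore give $S$-linear maps
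$\delta_x,\delta_y\colon M^i\to M^{i+1}$ of degrees $(-2,0)$ and $(0,-2)$, with
\begin{equation}\label{ker}
\ker\delta_x=(x_1,x_2)M^i,\qquad \ker\delta_y=(y_1,y_2)M^i.
\end{equation}
The sequence for $D=H$ also shows that the four products $x_iy_j$ are linearly
independent, because $H^0(-1,1)=0$.

\section{Doubly elliptic K3 surfaces}

\noindent Put $n=d-2$. As $h^0(H)=d+2$, we can complete the $x_iy_j$ to a basis
of $H^0(H)$ by sections $z_1,\dots,z_n$. We regard $S$ as a module over the
polynomial rings
$$
P=k[x_1,x_2,y_1,y_2]\quad\text{and}\quad R=P[z_1,\dots,z_n],
$$
graded by $\deg x_i=\f_1$, $\deg y_i=\f_2$ and $\deg z_i=H$. Let
$$
A=S/(x_1,x_2,y_1,y_2)S.
$$

\begin{proposition}\label{quotient}
With this notation, the following hold.
\begin{enumerate}[i)]
\item $S\simeq P\oplus P(-H)^n\oplus P(-2H)$ as a bigraded $P$-module. Hence
$A=k\oplus A_H\oplus A_{2H}$, where $A_H$ has basis $z_1,\dots,z_n$ and
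$\dim A_{2H}=1$.
\item The multiplication $A_H\times A_H\to A_{2H}$ is non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By \eqref{ker} we have $\dim A_{(a,b)}\le h^1(a-2,b)$. Suppose that
$a\ge b\ge1$. Unless $(a,b)$ is $H$ or $2H$, the class $(a-2,b)$ either equals
$(0,1)$ or has both entries positive, so $A_{(a,b)}=0$ by Proposition
\ref{facts}iii). Also $A_{(a,0)}=0$ for $a\ge1$, by Proposition \ref{facts}i).
The case $b\ge a$ is symmetric, so $A$ is concentrated in the degrees $0,H,2H$.
Moreover $A_H$ has basis $z_1,\dots,z_n$, and $\dim A_{2H}\le h^1(0,2)=1$.

The degrees of $S$ are non-negative, so the graded Nakayama lemma gives a
surjection
$$
P\oplus P(-H)^n\oplus P(-2H)\to S.
$$
In a degree $(a,b)$ with $a,b\ge1$, the source has dimension
$$
(a+1)(b+1)+(d-2)ab+(a-1)(b-1)=dab+2=h^0(a,b).
$$
The kernel thus vanishes in these degrees, and so it is killed by $x_1y_1$. Being
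a submodule of a free module, it is zero.

ii) Consider the $S$-linear map $\tau=\delta_y\delta_x\colon S\to M^2$, of degree
$-2H$. It vanishes on $(x_1,x_2,y_1,y_2)S$, since $\delta_x(x_is)=0$ and
$\tau(y_is)=\delta_y(y_i\delta_xs)=0$ by \eqref{ker}.

Let $u\in S_H$ have non-zero image in $A$. Then $\delta_xu\in H^1(-1,1)$ is
non-zero, by \eqref{ker}. Again by \eqref{ker}, the map $\delta_y$ is injective
on $H^1(-1,1)$, because $H^1(-1,0)=0$. So $\tau(u)$ is a non-zero element of
$H^2(-H)$. Serre duality provides $v\in S_H$ with
$$
\tau(uv)=v\,\tau(u)\ne0,
$$
and therefore $uv$ is non-zero in $A$.
\end{proof}

\noindent{\bf Example.} For $d=2$ the proposition gives $S=P\oplus Pw$ with
$\deg w=2H$. So $\Cox(X)=P[w]/(w^2-fw-g)$, where $f,g\in P$ have degrees $(2,2)$
and $(4,4)$.

\medskip

It remains to resolve $A$. The answer is well known (see \cite{EK} for a more
general class of Gorenstein algebras), and we include the short computation.

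\begin{lemma}\label{koszul}
Let $V$ be a vector space of dimension $n\ge1$ and let $T=\Sym V$. Let
$B=k\oplus V\oplus k$ be a commutative algebra, graded in degrees $0,1,2$, whose
multiplication $q\colon V\times V\to k$ is non-degenerate. Then the minimal free
resolution of $B$ over $T$ has the terms
$$
F_0=T,\qquad F_i=T(-i-1)^{\beta_i}\quad(1\le i\le n-1),\qquad F_n=T(-n-2)
$$
and no others, where $\beta_i=i\binom{n+1}{i+1}-\binom{n}{i-1}$.
\end{lemma}

\begin{proof}
The multiplicity of $T(-j)$ in $F_i$ is $\dim\Tor_i^T(B,k)_j$, which we compute
from the Koszul complex $\bigwedge^\bullet V\otimes B$. Its part of degree $j$ is
$$
0\to\textstyle\bigwedge^{j}V\xrightarrow{\ \alpha\ }
\bigwedge^{j-1}V\otimes V\xrightarrow{\ \gamma\ }\bigwedge^{j-2}V\to0,
$$
placed in homological degrees $j,j-1,j-2$. It is zero unless $0\le j\le n+2$. For
$j=0$ and $j=n+2$ it has a single non-zero term, of dimension one. These
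contribute $T$ to $F_0$ and $T(-n-2)$ to $F_n$.

Let $1\le j\le n+1$. Choose a basis $e_1,\dots,e_n$ of $V$, write $e_J$ for the
corresponding exterior monomials, and let $e_1',\dots,e_n'$ be the dual basis
with respect to $q$. The elements
$$
\alpha(e_J)=\sum_{r\in J}\pm\, e_{J\setminus\{r\}}\otimes e_r
$$
are non-zero and involve disjoint sets of basis vectors, so $\alpha$ is
injective. If $|I|=j-2$, then there is an index $r\notin I$, and
$\gamma\bigl((e_r\wedge e_I)\otimes e_r'\bigr)=e_I$. So $\gamma$ is surjective.
All the homology therefore lies in homological degree $i=j-1$, and its dimension
is
$$
n\binom ni-\binom n{i+1}-\binom n{i-1}=i\binom{n+1}{i+1}-\binom n{i-1}.
$$
Here we used $n\binom ni=i\binom ni+(i+1)\binom n{i+1}$. This dimension is zero
for $i=0$ and $i=n$, and the lemma follows.
\end{proof}

We can now prove Ottem's theorem.

\begin{theorem}\label{main}
Let $X$ be a doubly elliptic K3 surface with $\f_1\cdot\f_2=d\ge4$. Then
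$R=k[x_1,x_2,y_1,y_2,z_1,\dots,z_{d-2}]$ maps onto $\Cox(X)$, and the minimal
$\Pic(X)$-graded free resolution is
\begin{multline*}
0\to R(-dH)\to R(-(d-2)H)^{\beta_{d-3}}\to\cdots\\
\cdots\to R(-2H)^{\beta_1}\to R\to\Cox(X)\to0,
\end{multline*}
with $\beta_i=i\binom{d-1}{i+1}-\binom{d-2}{i-1}$. Thus all minimal relations
have degree $2\f_1+2\f_2$.
\end{theorem}

\begin{proof}
By Proposition \ref{quotient}i), $S$ is a finitely generated $R$-module. Let
$G_\bullet$ be its minimal bigraded free resolution. Every term of the exact
sequence $G_\bullet\to S\to0$, including $S$, is free over $P$. The sequence
therefore splits over $P$, and stays exact when we set $x_1=x_2=y_1=y_2=0$. So
$G_\bullet\otimes_Pk$ is a free resolution of $A$ over $T=k[z_1,\dots,z_n]$, with
the same ranks and twists as $G_\bullet$. It is minimal, as the entries of its
matrices still have no constant term.

Both $T$ and $A$ are concentrated in the degrees $jH$. By Proposition
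\ref{quotient}, Lemma \ref{koszul} applies to $B=A$ and $V=A_H$, with $n=d-2$ and
with $j$ standing for $jH$. This gives the stated ranks and twists. Finally,
$G_0=R$ means that $S$ is generated over $R$ by $S_0=k$, so $R\to S$ is onto.
\end{proof}

In \cite{Ott} the ring $R$ appears as the Cox ring of a quadric containing $X$.
This embedding follows from the theorem. Indeed, $\bigoplus_mR_{mH}$ is generated
by the $z_l$ and the $u_{ij}=x_iy_j$, and is the coordinate ring of the rank four
quadric $Y=\{u_{11}u_{22}=u_{12}u_{21}\}\subset\PP^{d+1}$. It maps onto
$\bigoplus_mH^0(mH)$, and $H$ is ample by Proposition \ref{facts}ii) and Nakai's
criterion. Hence $X$ embeds in $Y$.

The proof of the theorem works in every characteristic. It also uses the
hypothesis on $\Pic(X)$ only to identify $S$ with the Cox ring. So
$\bigoplus_{a,b}H^0(a\f_1+b\f_2)$ has the same resolution for any two smooth
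elliptic curves with $\f_1\cdot\f_2=d\ge4$, on a K3 surface of any Picard number.

\medskip

\noindent{\bf Example.} The argument applies to $d=3$ as well, where it gives one
relation, of degree $3H$. For $d=4$ the Cox ring is a complete intersection of
two relations of degree $2H$. For $d=6$ the resolution is
$$
0\to R(-6H)\to R(-4H)^9\to R(-3H)^{16}\to R(-2H)^9\to R\to\Cox(X)\to0.
$$

\begin{thebibliography}{99}

\bibitem{ACL} M. Artebani, C. Correa Deisler and A. Laface, \emph{Cox rings of K3
surfaces of Picard number three}, arXiv:1909.01267.

\bibitem{AHL} M. Artebani, J. Hausen and A. Laface, \emph{On Cox rings of K3
surfaces}, Compositio Math. 146 (2010), 964--998.

\bibitem{BP} G. Bujokas and A. Patel, \emph{Invariants of a general branched
cover of $\PP^1$}, arXiv:1504.03756.

\bibitem{CE} G. Casnati and T. Ekedahl, \emph{Covers of algebraic varieties I},
J. Algebraic Geom. 5 (1996), 439--460.

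\bibitem{EK} S. El Khoury and A. R. Kustin, \emph{Artinian Gorenstein algebras
with linear resolutions}, arXiv:1306.2523.

\bibitem{GP} F. J. Gallego and B. P. Purnaprajna, \emph{On the canonical rings of
covers of surfaces of minimal degree}, Trans. Amer. Math. Soc. 355 (2003),
2715--2732.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University
Press, 2016.

\bibitem{JK} T. Johnsen and A. L. Knutsen, \emph{K3 projective models in
scrolls}, Lecture Notes in Math. 1842, Springer, 2004.

\bibitem{Ott} J. C. Ottem, \emph{Cox rings of K3 surfaces with Picard number
two}, arXiv:0909.5121.

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J.
Math. 96 (1974), 602--639.

\bibitem{Sch} F.-O. Schreyer, \emph{Syzygies of canonical curves and special
linear series}, Math. Ann. 275 (1986), 105--137.

\end{thebibliography}

\end{document}
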